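\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\swor}{\textsc{Stochastic SWOR}\xspace}

\title{Sampling Without Replacement Meets Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fractional solution to Online Stochastic Matching can be rounded by letting each arrival choose among its unmatched neighbors in proportion to the fractional values.
Huang, Lee, Lu, and Shu (2024) proved that this rule, applied to the Natural LP, is $0.707$-competitive.
Their proof uses a numerically tuned potential function and three instance reductions, one of which needs a max-flow argument.

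We give a short direct proof, which also yields the better ratio $1-\frac{4}{(e+1)^2} > 0.7106$ for the same algorithm and the same LP.
One application of the Cauchy--Schwarz inequality bounds the match rate of an offline vertex in terms of independent random variables.
A second one linearizes the resulting bound on its match probability.
The theorem follows by taking expectations and summing over the offline vertices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A platform that serves requests as they come often has a good forecast of its demand.
The Online Stochastic Matching problem of Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} asks how much such a forecast is worth.
Without it, the best competitive ratio is $1-\frac1e$, as shown by Karp, Vazirani, and Vazirani~\cite{KVV}.
With it, an algorithm can solve a linear program (LP) in advance and round the solution online.

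An obvious way to round is sampling without replacement (SWOR): discard the neighbors that are taken, and rescale the LP values of the others into a probability distribution.
The resulting algorithm, \swor, is harder to analyze than to state.
Each match changes the rates at which other offline vertices are chosen, so their fates are correlated.

Huang, Lee, Lu, and Shu~\cite{HLLS} proved that \swor is $0.707$-competitive; their exact constant is about $0.7078$.
To our knowledge, theirs is the only previous proof.
It builds a potential function whose coefficients solve a system of differential equations with a parameter $\theta = 0.4254$.
Controlling the drift of the potential takes a quadratic inequality.
That inequality is proved by an amortized case analysis after three successive transformations of the online types, the last of which rests on a feasibility lemma established by max-flow min-cut.

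\subsection{Our Contributions}

We prove that \swor is $\big(1-\frac{4}{(e+1)^2}\big)$-competitive.
The proof is self-contained.
It has no potential function, differential equation, transformation of the instance, case analysis, or parameter to optimize.

\paragraph{Where the Ratio Comes From.}
Imagine that the LP matches every offline vertex fully.
By Cauchy--Schwarz, an unmatched vertex is chosen at rate at least $\frac{2}{1+Z}$, where $Z$ is a weighted fraction of the other offline vertices that are still unmatched.
Every vertex is chosen at rate at least $1$, so the mean of $Z$ at time $t$ is at most $e^{-t}$.
If we could replace $Z$ by its mean, the vertex would survive with probability at most
\[
	\exp\Big( - \int_0^1 \frac{2\,dt}{1+e^{-t}} \Big) = \frac{4}{(e+1)^2} ~.
\]

\paragraph{Making It Rigorous.}
We first decouple $Z$ from the vertex itself by giving the offline vertices independent exponential thresholds.
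Replacing $Z$ by its mean is then justified by concavity.
Finally, a vertex that the LP matches only partially may stay unmatched for longer and slow down the others.
Such a vertex also beats the target ratio, and its surplus pays for the harm.

\subsection{Other Related Work}

Our tools have precedents.
Exponential thresholds are the classical construction of Sellke~\cite{Sellke}.
They appear in matching with stochastic rewards~\cite{MP}, and D\"utting, Feldman, and Molina~\cite{DFM} use them for Online Stochastic Matching.
Lemma~\ref{lem:overlap} is the quadratic case of the Converse Jensen Inequality of Huang and Shu~\cite{HS}, in the form stated in~\cite{HSY}.
Gao et al.~\cite{Gao} and Huang, Shu, and Yan~\cite{HSY} handle the random normalization of sampling probabilities by convexity, for algorithms that reweight the fractional values.
Amortizing between offline vertices that share online types goes back to the analyses of two-choice algorithms~\cite{JL,HS}.

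Better ratios are known for other algorithms: $0.711$~\cite{HS}, $0.716$~\cite{HSY}, and recently $1-e^{1-e} \approx 0.8206$~\cite{DFM}, which is optimal~\cite{CGPV}.
Xu~\cite{Xu} attains the optimal ratio in polynomial time, and Afshinmehr and Ashuri~\cite{AA} extend it to edge weights with free disposal.
The optimal algorithms recompute their allocation as the process unfolds, and their guarantees do not cover \swor.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Online Stochastic Matching.}
An instance consists of a finite bipartite graph $G = (I, J, E)$ between online types $I$ and offline vertices $J$, and a rate $\lambda_i > 0$ for each type.
Both are given to the algorithm.
During the time interval $[0,1]$, copies of the types $i$ arrive according to independent Poisson processes with rates $\lambda_i$.
Each arrival is matched at once to an unmatched neighbor, or is lost.
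We write $\alg$ for the expected number of matches.
The algorithm is $\Gamma$-competitive if, on every instance, $\alg$ is at least $\Gamma$ times the expected size of a maximum matching of the realized graph.

\paragraph{Natural Linear Program.}
The Natural LP~\cite{HS} maximizes $\sum_{i,j} x_{ij}$ over nonnegative $x$ that vanish outside $E$, subject to:
\begin{align}
	\textstyle\sum_{j \in J} x_{ij} & \le \lambda_i && \forall i \in I ~, \label{eqn:lp-online} \\
	\textstyle\sum_{i \in S} x_{ij} & \le \textstyle 1 - \exp\big( - \sum_{i \in S} \lambda_i \big) && \forall j \in J,\ \forall S \subseteq I ~. \label{eqn:lp-offline}
\end{align}
The probabilities that a maximum matching in hindsight pairs $j$ with type $i$ form a feasible solution, because $j$ can be paired with a type in $S$ only if one arrives.
So the LP value is at least the expected size of that matching.

Fix a feasible $x$, and let $x_j = \sum_i x_{ij}$, which is less than $1$ by Eqn.~\eqref{eqn:lp-offline}.
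Offline vertices with $x_j = 0$ play no role in the objective or in the algorithm, so we delete them.
Define the \emph{overlap} of offline vertices $j$ and $k$ as:
\[
	w_{jk} = \sum_{i \in I} \frac{x_{ij} x_{ik}}{\lambda_i} ~.
\]
By the definition and Eqn.~\eqref{eqn:lp-online}:
\begin{equation}
	\label{eqn:overlap}
	w_{jk} = w_{kj} ~, \qquad \sum_{k \in J} w_{jk} \le x_j ~.
\end{equation}
We need one more consequence of the LP constraints.

\begin{lemma}[cf.~\cite{HS,HSY}]
	\label{lem:overlap}
	Every offline vertex $j$ satisfies $w_{jj} \le x_j - \frac12 x_j^2$.
\end{lemma}

\begin{proof}
	Write $a^+ = \max\{a, 0\}$.
	For $c > 0$, let $S = \{ i : x_{ij} > c \lambda_i \}$ and $m = \sum_{i \in S} x_{ij} \le x_j$.
	Eqn.~\eqref{eqn:lp-offline} says that $\sum_{i \in S} \lambda_i \ge -\ln(1-m) = \int_0^m \frac{ds}{1-s}$.
	Hence:
	\[
		\sum_{i \in I} (x_{ij} - c\lambda_i)^+ = m - c \sum_{i \in S} \lambda_i \le \int_0^{x_j} \Big( 1 - \frac{c}{1-s} \Big)^+ ds ~.
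	\]
	Integrating over $c$ with the identity $\int_0^\infty (a - cb)^+ dc = \frac{a^2}{2b}$ gives $\frac12 w_{jj} \le \frac12 \int_0^{x_j} (1-s)\, ds$.
\end{proof}

\section{Stochastic Sampling Without Replacement}
\label{sec:swor}

The algorithm is that of~\cite{HLLS}, unchanged.

\begin{tcolorbox}[beforeafter skip=10pt]
	\textbf{Stochastic SWOR}\\[1ex]
	\emph{Before time $0$:} take an optimal solution $x$ of the Natural LP.\\[1ex]
	\emph{On an arrival of type $i$, with $U$ the set of unmatched offline vertices:}
	choose $j \in U$ with probability $x_{ij} / \sum_{k \in U} x_{ik}$, and match the arrival to it.
	If the denominator is zero, do nothing.
\end{tcolorbox}

\begin{theorem}
	\label{thm:swor}
	Let $q = \frac{4}{(e+1)^2}$.
	Run with any feasible solution $x$ of the Natural LP, \swor achieves $\alg \ge (1-q) \sum_j x_j$.
	In particular, its competitive ratio for Online Stochastic Matching is at least $1 - q > 0.7106$.
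\end{theorem}

\subsection{Decoupling and Linearization}
\label{subsec:framework}

For a piecewise continuous function $D : [0,1] \to [\frac12, 1]$, define:
\[
	L(D) = \int_0^1 \frac{dt}{D(t)} \in [1, 2] ~.
\]
Our reference function is $D_*(t) = \frac{1+e^{-t}}{2}$.
It has $L(D_*) = 2 \ln \frac{e+1}{2}$, and so $e^{-L(D_*)} = q$.
For $t \ge 0$, we measure the effect of $x_j$ being less than $1$ by:
\[
	\delta_j(t) = e^{-t x_j} - e^{-t} \ge (1-x_j)\, t e^{-t} \ge 0 ~,
\]
where the first inequality is $e^u - 1 \ge u$ with $u = t(1-x_j)$.

The theorem follows from two lemmas, which we prove at the end of the section.
The first compares the fate of $j$ with being chosen at rate $x_j / D_j(t)$, for a random function $D_j$ whose mean we control.
The second bounds $e^{-L(D)}$ by its tangent at $D_*$, so that only this mean matters.

\begin{lemma}[Decoupling]
	\label{lem:decouple}
	For every $j \in J$ there is a random step function $D_j : [0,1] \to [\frac12, 1]$ such that:
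	\begin{enumerate}[label=\textup{(\alph*)}]
		\item $\Pr[\, j \text{ is matched} \,] \ge \E \big[ 1 - e^{-x_j L(D_j)} \big]$; and
		\item for all $0 \le t \le 1$, we have $\E\, D_j(t) \le D_*(t) + \varepsilon_j(t)$, where
		\[
			\varepsilon_j(t) = (1-x_j) \frac{1-e^{-t}}{2} + \frac{1}{x_j} \sum_{k \in J} w_{jk}\, \delta_k(t) \ge 0 ~.
		\]
	\end{enumerate}
\end{lemma}

\begin{lemma}[Linearization]
	\label{lem:tangent}
	For every piecewise continuous $D : [0,1] \to [\frac12, 1]$:
	\[
		e^{-L(D)} \le q + q \int_0^1 \frac{D(t) - D_*(t)}{D_*(t)^2}\, dt ~.
	\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:swor}}

\paragraph{One Offline Vertex.}
For any $L \ge 1$:
\[
	1 - e^{-x_j L} = x_j \int_0^L \big( e^{-t} + \delta_j(t) \big)\, dt \ge x_j \Big( 1 - e^{-L} + \int_0^1 \delta_j(t)\, dt \Big) ~.
\]
Take expectations in Lemma~\ref{lem:tangent} with $D = D_j$.
Since $D_*(t)^2 \ge e^{-t}$ by the AM--GM inequality and $\varepsilon_j(t) \ge 0$, Lemma~\ref{lem:decouple}(b) gives $\E\, e^{-L(D_j)} \le q + q \int_0^1 e^t \varepsilon_j(t)\, dt$.
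Substituting both bounds into Lemma~\ref{lem:decouple}(a):
\begin{equation}
	\label{eqn:one-vertex}
	\Pr[\, j \text{ is matched} \,] \ge (1-q)\, x_j + x_j \int_0^1 \big( \delta_j(t) - q e^t \varepsilon_j(t) \big)\, dt ~.
\end{equation}

\paragraph{All Offline Vertices.}
By Eqn.~\eqref{eqn:overlap}, we have $\sum_j w_{jk} \le x_k$ for every $k$.
Therefore:
\[
	\sum_{j \in J} x_j\, \varepsilon_j(t) \le \sum_{j \in J} x_j \Big( (1-x_j) \frac{1-e^{-t}}{2} + \delta_j(t) \Big) ~.
\]
Now sum Eqn.~\eqref{eqn:one-vertex} over $j$.
Using $q e^t \le qe < 1$ and $\delta_j(t) \ge (1-x_j)\, t e^{-t}$ in the second step, we obtain:
\begin{align*}
	\alg - (1-q) \sum_{j \in J} x_j
	& \ge \sum_{j \in J} x_j \int_0^1 \Big( (1 - q e^t)\, \delta_j(t) - \frac{q}{2} (1-x_j)(e^t - 1) \Big)\, dt \\
	& \ge \sum_{j \in J} x_j (1-x_j) \int_0^1 \Big( t e^{-t} - q t - \frac{q}{2} (e^t - 1) \Big)\, dt \\
	& = \Big( 1 - \frac{2}{e} - \frac{2(e-1)}{(e+1)^2} \Big) \sum_{j \in J} x_j (1-x_j) ~.
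\end{align*}
This is nonnegative because $1 - \frac2e > \frac14 > \frac{2(e-1)}{(e+1)^2}$.
These two inequalities rearrange to $e > \frac83$ and $(e-3)^2 > 0$.
\qed

\subsection{Proof of Lemma~\ref{lem:decouple}}

\paragraph{Match Rates.}
Let $U(t)$ be the set of offline vertices unmatched at time $t$.
For $U \subseteq J$, let $\rho_i(U) = \sum_{k \in U} x_{ik} / \lambda_i \le 1$.
Then $U(t)$ is a continuous-time Markov chain, in which a vertex $j$ leaves the current set $U$ at rate:
\[
	y_j(U) = \sum_{i \,:\, x_{ij} > 0} \frac{x_{ij}}{\rho_i(U)} \ge x_j ~.
\]
By Cauchy--Schwarz, for $j \in U$:
\begin{equation}
	\label{eqn:rate}
	x_j^2 \le y_j(U) \sum_{i \in I} x_{ij}\, \rho_i(U) = y_j(U) \sum_{k \in U} w_{jk} ~.
\end{equation}

\paragraph{Independent Thresholds.}
We realize the chain as follows.
Draw independent exponential thresholds $(\xi_k)_{k \in J}$ with mean $1$.
Each $k \in U(t)$ accumulates load at speed $y_k(U(t))$, starting from zero, and leaves when its load reaches $\xi_k$.
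At time $0$ and after each departure, conditioned on the history, the gaps between the remaining vertices' thresholds and loads are independent exponentials with mean $1$, by memorylessness.
The next departure from $U$ is thus decided by independent exponential clocks with rates $y_k(U)$, so this process has the law of the chain.

Since the speed of $k$ is always at least $x_k$:
\begin{equation}
	\label{eqn:threshold}
	k \in U(t) \quad \Longrightarrow \quad \xi_k > t x_k ~.
\end{equation}

Fix $j$, and let $d_j = x_j - w_{jj}$.
We have $d_j \ge \frac12 x_j^2 > 0$ by Lemma~\ref{lem:overlap}, and $d_j \ge \sum_{k \ne j} w_{jk}$ by Eqn.~\eqref{eqn:overlap}.
Define:
\[
	Z_j(t) = \sum_{k \ne j} \frac{w_{jk}}{d_j}\, \mathbf{1}[\, \xi_k > t x_k \,] \in [0, 1] ~,
	\qquad
	D_j(t) = 1 - \frac{x_j}{2} \big( 1 - Z_j(t) \big) \in \big[ \tfrac12, 1 \big] ~.
\]

\paragraph{Part (a).}
By Eqn.~\eqref{eqn:threshold} and $d_j \ge \frac12 x_j^2$:
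\[
	\sum_{k \in U(t)} w_{jk} \le w_{jj} + d_j Z_j(t) = x_j - d_j \big( 1 - Z_j(t) \big) \le x_j D_j(t) ~.
\]
By Eqn.~\eqref{eqn:rate}, the load of $j$ therefore grows at speed at least $x_j / D_j(t)$ for as long as $j$ is unmatched.
Hence $j \in U(1)$ implies $\xi_j > x_j L(D_j)$.
The function $D_j$ depends only on the other thresholds, so the latter event has probability $\E\, e^{-x_j L(D_j)}$.

\paragraph{Part (b).}
Since $\Pr[\, \xi_k > t x_k \,] = e^{-t} + \delta_k(t)$, the two lower bounds on $d_j$ give:
\[
	\E\, Z_j(t) \le e^{-t} + \frac{2}{x_j^2} \sum_{k \in J} w_{jk}\, \delta_k(t) ~.
\]
Thus $\E\, D_j(t) \le 1 - x_j \frac{1-e^{-t}}{2} + \frac{1}{x_j} \sum_k w_{jk}\, \delta_k(t) = D_*(t) + \varepsilon_j(t)$.
\qed

\subsection{Proof of Lemma~\ref{lem:tangent}}

Write $L = L(D)$ and $L_* = L(D_*)$.
The function $g(h) = e^{-1/h}$ has $g''(h) = (1-2h)\, h^{-4} e^{-1/h}$.
It is therefore concave on $[\frac12, 1]$, an interval that contains $1/L$ and $1/L_*$.
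Its tangent at $1/L_*$ gives:
\[
	e^{-L} \le q + q L_*^2 \Big( \frac{1}{L} - \frac{1}{L_*} \Big) = q + q \Big( \frac{L_*^2}{L} - L_* \Big) ~.
\]
By Cauchy--Schwarz:
\[
	L_*^2 = \bigg( \int_0^1 \frac{1}{\sqrt{D(t)}} \cdot \frac{\sqrt{D(t)}}{D_*(t)}\, dt \bigg)^2 \le L \int_0^1 \frac{D(t)}{D_*(t)^2}\, dt ~.
\]
The lemma follows because $L_* = \int_0^1 D_*(t) / D_*(t)^2\, dt$.
\qed

\section{Discussion}
\label{sec:discussion}

The proof uses the exponentially many constraints in Eqn.~\eqref{eqn:lp-offline} only through two consequences for each offline vertex:
\[
	x_j \le 1 ~, \qquad \sum_{i \in I} \frac{x_{ij}^2}{\lambda_i} + \frac{x_j^2}{2} \le x_j ~.
\]
Together with Eqn.~\eqref{eqn:lp-online} and nonnegativity, these define a convex relaxation of the Natural LP of polynomial size.
\swor keeps the ratio $1 - \frac{4}{(e+1)^2}$ when it rounds an optimal solution of this smaller program.

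Huang, Lee, Lu, and Shu~\cite{HLLS} also analyze two other algorithms: \textsc{Regularized Greedy}, which is defined through their potential function, and \textsc{Balance SWOR}, for adversarial arrivals.
Those are separate theorems, and we do not reprove them.
We also do not claim that our ratio for \swor is tight.
Eqn.~\eqref{eqn:threshold} ignores the fact that the competitors of a vertex speed up as well, and accounting for this may give a better constant.

\end{document}
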